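\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\del{\partial}
\def\eps{\varepsilon}
\def\hook{\mathbin{\lrcorner}}
\def\dI{d^{\scriptscriptstyle I}}
\def\dJ{d^{\scriptscriptstyle J}}
\renewcommand{\thesubsection}{\Alph{subsection}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof that Donaldson's submanifolds\\ have Stein complements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The following complement to Donaldson's work \cite{Do1} is due to E.~Giroux
\cite[Theorem 2]{Gi2}:

\begin{theorem}[Stein Complements] \label{t:stein}
Let $(V,\omega)$ be a closed symplectic manifold such that $\omega$ has integral
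periods. If the integer $k$ is large enough, one can find:
\begin{itemize}
\item
a codimension $2$ symplectic submanifold $W \subset V$ Poincar\'e dual to
$k[\omega]$;
\item
a complex structure $J$ on $V-W$ and an exhausting $J$-convex function
$\phi \colon V-W \to \R$, without critical points near $W$, such that
$\omega = d\dJ\phi$ on $V-W$.
\end{itemize}
In particular, $(V-W,J)$ is Stein and of finite type.
\end{theorem}

Here $\dJ\phi := -d\phi \circ J$, and $\phi$ is \emph{$J$-convex} if
$d\dJ\phi(\xi,J\xi) > 0$ for all vectors $\xi \ne 0$. The word \emph{exhausting}
has the meaning with which the theorem is proved in \cite{Gi2}: the sets
$\{\phi \le a\}$, $a < \sup\phi$, are compact and cover $V-W$ (see Remark
\ref{r:exh}).

This note gives a simpler proof of Theorem \ref{t:stein}. To explain the
simplification, we first fix some vocabulary.

If $\lambda$ is a $1$-form with symplectic differential, its \emph{Liouville
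field} $X$ is defined by $X \hook d\lambda = \lambda$. On a compact manifold $F$
with boundary, we call $\lambda$ a \emph{Liouville form} if, in addition, $X$
points strictly outwards along $\del F$. A \emph{defining function} of $F$ is a
function $F \to \R_{\le0}$ which vanishes exactly on $\del F$ and has no critical
points there. Finally, $(F,\lambda)$ is a \emph{Weinstein domain} if $\lambda$ is
a Liouville form and some Morse defining function $\psi$ satisfies
\begin{equation} \label{e:lyap}
   X \cdot \psi \ge c\,\bigl(|X|^2 + |d\psi|^2\bigr)
\end{equation}
for some metric and some constant $c>0$. The heart of Theorem \ref{t:stein} is
the next statement, announced in \cite{Gi1} and proved in \cite[Theorem 3]{Gi2}:

\begin{theorem}[Weinstein Complements] \label{t:wein}
For $(V,\omega)$ as above and every large enough $k$, there are a codimension $2$
symplectic submanifold $W$ Poincar\'e dual to $k[\omega]$, a Weinstein domain
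$(F,\lambda)$ and a continuous map $q \colon F \to V$ which restricts to:
\begin{itemize}
\item
a symplectomorphism $(F - \del F, d\lambda) \to (V-W,\omega)$;
\item
a fibration $\del F \to W$ isomorphic to the normal circle bundle of $W$.
\end{itemize}
\end{theorem}

Donaldson obtains $W$ as the zero set of a section $s$ of a line bundle, and this
section is nearly holomorphic for an almost complex structure $I$. On $V-W$, it
determines a function $\psi_s = -\log|s|$ and a primitive $\lambda_s$ of
$2\pi k\omega$. The difficulty is that this pair need not satisfy \eqref{e:lyap}
where $d\psi_s$ is small. Giroux overcomes it by improving the section. He runs
the quantitative transversality construction a second time, for the $I$-linear
part of $\nabla s$, using a quantitative Sard theorem (he notes that the device
of \cite{Au} could serve instead). He then confines the bad points to small balls
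and replaces $s$ there by quadratic models, as in \cite{Do2}.

We need none of these steps, because we keep the section and let the symplectic
form vary. Away from $W$, the form $\dI\psi_s$ is $\mathcal C^1$-close to
$\lambda_s$. Its differential therefore tames $I$, and this alone makes its
Liouville field gradientlike for $\psi_s$, however degenerate the critical points
may be. Taming is an open condition, so an ordinary perturbation makes the
function Morse. Moser's argument then restores the symplectic form without moving
$W$. This is carried out in Section \ref{s:wein}, and it applies to the zero sets
of any sequence of Donaldson sections.

Besides textbook facts, we use two results, stated below as Theorems \ref{t:don}
and \ref{t:ce}: the existence of Donaldson's sections and the Stein existence
theorem of Cieliebak and Eliashberg. Both are also taken as given in \cite{Gi2}.
No result of \cite{Gi2} is assumed.

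\begin{remark}[Borrowed Ideas]
Donaldson already used the function $\log|s|$, and its complex Hessian at
critical points, to prove his Lefschetz theorem in \cite{Do1}. The fact that a
convex function on an almost complex manifold has a gradientlike Liouville field
is classical; see \cite{EG} and \cite[Section 2]{vK}. Sections \ref{s:liou} and
\ref{s:stein} are streamlined forms of arguments of Giroux. The blowup and the
change of boundary chart come from \cite[Proposition 6 and Lemma 8]{Gi2}, and the
combination of Gray's theorem, rescaling and Moser's argument comes from
\cite[Corollary 19]{Gi2}. Lemma \ref{l:normal} is a variant of
\cite[Lemma 20]{Gi2} in which a closed formula replaces the smoothing of a
maximum. The new step is Proposition \ref{p:key}.
\end{remark}

\subsection{Transverse sections and Liouville domains} \label{s:liou}

Throughout, $2n := \dim V$ and $\Omega := 2\pi k\omega$. We fix a Hermitian line
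bundle $L \to V$ with a unitary connection of curvature $-2\pi i\omega$, so the
induced connection $\nabla$ on $L^k$ has curvature $-i\Omega$. Given a section
$s$ of $L^k$ with zero set $W$, we define a function $\psi_s$ and a real $1$-form
$\lambda_s$ on $V-W$ by
\begin{equation} \label{e:def}
   \psi_s := -\log|s|, \qquad \nabla s = -(d\psi_s + i\lambda_s)\,s .
\end{equation}
Then $d\lambda_s = \Omega$. The proposition below takes care of the boundary and
involves no estimates.

\begin{proposition}[Attaching the Boundary] \label{p:bd}
Assume that $s$ vanishes transversely and that $W$ is symplectic. On $V-W$, let
$\lambda$ be a primitive of $\Omega$ and $\psi$ a Morse function which satisfy
\eqref{e:lyap} and agree with $\lambda_s$ and $\psi_s$ near $W$. Then
$(V-W,\lambda)$ is the interior of a Weinstein domain $F$ whose boundary is the
normal circle bundle of $W$, and the bundle projection extends the inclusion of
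$V-W$ to a continuous map $F \to V$.
\end{proposition}

\begin{proof}
Let $p \colon P \to V$ be the unit circle bundle of $L^k$ and $-i\alpha$ its
connection form, so $d\alpha = p^*\Omega$. The derivative $\nabla s$ identifies
$K := p^{-1}(W)$ with the normal circle bundle of $W$. Since $W$ is symplectic,
$\alpha$ induces a contact form $\alpha_K$ on $K$.

Define $S \colon P \to \C$ by $s(p(u)) = S(u)\,u$. This function is a submersion
along $K = S^{-1}(0)$ and satisfies $S(e^{i\theta}u) = e^{-i\theta}S(u)$. Hence
$N := S^{-1}(\R_{\ge0})$ is a compact manifold with boundary $K$, and
$r := S|_N$ has no critical points on $K$. The projection $p$ identifies $N-K$
with $V-W$, the function $r$ with $|s|$, and the form $\alpha$ with $\lambda_s$.
Thus $\lambda$ extends smoothly to $N$ and induces $\alpha_K$ on $K$.

By the contact condition, the kernel of $\lambda \wedge (d\lambda)^{n-1}$ near
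$K$ is a line field transverse to $K$. Let $Y$ be its generator with $dr(Y) = 1$.
The flow of $Y$ gives a collar $K \times [0,\delta)$ in which $Y = \del_r$ and
$\psi = -\log r$. For $r>0$, the Liouville field $X$ spans the same kernel,
because $X \hook (d\lambda)^n = n\,\lambda \wedge (d\lambda)^{n-1}$, and
$X \cdot r < 0$ by \eqref{e:lyap}. So $Y = -fX$ with $f>0$, and
$$ \lambda(Y) = 0, \qquad \mathcal L_Y \lambda = -f\lambda . $$
As $\lambda$ has no zeros in the collar, the second equation shows that $f$
extends smoothly to $r=0$. Integrating, we get
$$ \lambda = e^\tau \alpha_K, \qquad \text{where} \quad
   \tau(x,r) := -\int_0^r f(x,y)\,dy . $$
The map $(x,r) \mapsto (x,\tau)$ is a homeomorphism onto a neighborhood of
$K \times \{0\}$ in $K \times \R_{\le0}$, and a diffeomorphism for $r>0$. Let $F$
be the space $N$ with this map as its boundary chart. Then $\lambda$ is a
Liouville form on $F$, with $X = \del_\tau$ in the collar.

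It remains to truncate $\psi$, which tends to $+\infty$ at $K$. Take $\eps>0$
small, and $a$ so large that $\{\psi \ge a\} \subset \{\tau > -\eps\}$. Choose a
smooth nondecreasing function $h$, equal to the identity on $(-\infty,a]$ and
constant on $[a+1,\infty)$, and a smooth function $\sigma$ which vanishes on
$(-\infty,-\eps]$ and has positive derivative elsewhere. The function
$h(\psi) + \sigma(\tau)$ is smooth on $F$ and is maximal exactly on $K$. It has
positive derivative along $X$ on the compact collar $\{\tau \ge -\eps\}$ and
equals $\psi$ outside. Up to an additive constant, it is therefore a Morse
defining function satisfying \eqref{e:lyap}.
\end{proof}

\subsection{Donaldson's sections and Weinstein domains} \label{s:wein}

Here we prove Theorem \ref{t:wein}. Fix an $\omega$-compatible almost complex
structure $I$ on $V$. All norms refer to the metric $\Omega(\cdot,I\cdot)$, which
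depends on $k$, and $2$-forms are measured in operator norm. We write
$$ \nabla''s := \tfrac12\,(\nabla s + i\,\nabla s \circ I), \qquad
   \nabla's := \nabla s - \nabla''s . $$
Our starting point is the main construction of \cite{Do1}; for this formulation,
see \cite[Theorem 1]{Au}.

\begin{theorem}[Donaldson] \label{t:don}
There are constants $C,\eta>0$ such that, for every large enough $k$, the bundle
$L^k$ has a section $s$ with the following properties:
\begin{itemize}
\item[\rm(a)]
$|\nabla s| \le C$ and $|\nabla''s| + |\nabla\nabla''s| \le Ck^{-1/2}$ on all of
$V$;
\item[\rm(b)]
$|\nabla s| \ge \eta$ wherever $|s| \le \eta$.
\end{itemize}
\end{theorem}

For large $k$, we have $|\nabla''s| < |\nabla's|$ along $W := \{s=0\}$. Hence $s$
vanishes transversely and $W$ is a symplectic submanifold
\cite[Proposition 3]{Do1}, Poincar\'e dual to $c_1(L^k) = k[\omega]$.

\begin{proposition}[Correcting the Primitive] \label{p:key}
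Let $s$ satisfy {\rm(a)} and {\rm(b)}, with $k$ large enough in terms of $C$ and
$\eta$. Then there are a $1$-form $\gamma$ on $V$, vanishing near $W$, and a
Morse function $\psi$ on $V-W$, equal to $\psi_s$ near $W$, such that:
\begin{itemize}
\item
$|d\gamma| \le \frac12$, so that $\Omega + d\gamma$ is symplectic;
\item
the Liouville field $X$ of $\lambda := \lambda_s + \gamma$ and the function
$\psi$ satisfy \eqref{e:lyap}.
\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{e:def}, the difference $\beta := \dI\psi_s - \lambda_s$ is given by
$$ \beta = 2\operatorname{Im}\,(\nabla''s/s) . $$

\noindent 1) \emph{Near $W$.}
On the set $T := \{0 < |s| \le \eta\}$, for $k$ large, (a) and (b) give
$$ |\beta| \le \frac{\eta}{9|s|} \qquad \text{and} \qquad
   |\dI\psi_s| + |\lambda_s| \ge \frac{|\nabla s|}{|s|} \ge \frac\eta{|s|} . $$
For $t \in [0,1]$, the triangle inequality gives
$|\dI\psi_s| + |\lambda_s| \le 2\,|\lambda_s + t\beta| + |\beta|$. Therefore,
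\begin{equation} \label{e:tube}
   |\lambda_s + t\beta| \ge \frac{4\eta}{9|s|} \ge 4\,|\beta|
   \qquad \text{on $T$, for all $t \in [0,1]$.}
\end{equation}
Taking $t=1$, we see that the critical points of $\psi_s$ form a compact subset
of $\{|s| > \eta\}$.

\smallskip
\noindent 2) \emph{Away from $W$.}
Let $\chi := \chi_0(|s|)$, where $\chi_0 \colon \R \to [0,1]$ is a smooth
function independent of $k$, equal to $0$ on $(-\infty,\eta/2]$ and to $1$ on
$[\eta,\infty)$. By (a), $|d\chi|$ is bounded independently of $k$. Moreover,
$$ |\beta| \le \frac{2\,|\nabla''s|}{|s|}, \qquad
   |\nabla\beta| \le \frac{2\,|\nabla\nabla''s|}{|s|}
   + \frac{2\,|\nabla s|\,|\nabla''s|}{|s|^2} , $$
and both bounds are $O(k^{-1/2})$ on $\{|s| \ge \eta/2\}$. Hence
$|d(\chi\beta)| \le \frac14$ on $V$ for $k$ large. From now on, $k$ is fixed.

\smallskip
\noindent 3) \emph{The correction.}
By Step 1 and the density of Morse functions, there is a function $v$ with
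compact support in $\{|s| > \eta\}$ such that $\psi := \psi_s + v$ is Morse, and
we can take it so $\mathcal C^2$-small that $|d\dI v| \le \frac14$. Set
$$ \gamma := \chi\beta + \dI v, \qquad \lambda := \lambda_s + \gamma . $$
Then $|d\gamma| \le \frac12$. On $\{|s| > \eta\}$, we have $\lambda = \dI\psi$.
On $T$, we have $\lambda = \lambda_s + \chi\beta$ and
$\dI\psi - \lambda = (1-\chi)\beta$. In view of \eqref{e:tube},
\begin{equation} \label{e:close}
   |\dI\psi - \lambda| \le \tfrac14\,|\lambda| \qquad \text{on all of $V-W$.}
\end{equation}
Since $\lambda = X \hook (\Omega + d\gamma)$, we also have
$\lambda(IX) \ge \frac12 |X|^2$ and $|\lambda| \le \frac32 |X|$. Together with
\eqref{e:close}, this yields $|d\psi| \le \frac54 |\lambda| \le 2\,|X|$ and
$$ X \cdot \psi = \dI\psi\,(IX)
   \ge \lambda(IX) - \tfrac14\,|\lambda|\,|X|
   \ge \tfrac18\,|X|^2
   \ge \tfrac1{40}\,\bigl(|X|^2 + |d\psi|^2\bigr) , $$
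which is \eqref{e:lyap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:wein}]
Take $s$ from Theorem \ref{t:don} and $\gamma$, $\lambda$, $\psi$ from
Proposition \ref{p:key}. The forms $\Omega_t := \Omega + t\,d\gamma$,
$t \in [0,1]$, tame $I$, so they are symplectic on the closed manifold $V$. The
vector fields $Z_t$ given by $Z_t \hook \Omega_t = -\gamma$ vanish near $W$ and
generate an isotopy $h_t$ with $h_t^*\Omega_t = \Omega$. Hence Proposition
\ref{p:bd} applies to $h_1^*\lambda$ and $h_1^*\psi$. Dividing the resulting
Liouville form by $2\pi k$ finishes the proof.
\end{proof}

\subsection{Prescribed symplectic forms and Stein domains} \label{s:stein}

If $J$ is a complex structure on $F$ and $\rho$ is a $J$-convex defining
function, then $\dJ\rho$ is a Liouville form: along $\del F$, its Liouville field
satisfies $X \cdot \rho = d\dJ\rho\,(X,JX) > 0$. We use the following part of
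\cite[Theorem 13.5]{CE}:

\begin{theorem}[Cieliebak--Eliashberg] \label{t:ce}
Every Weinstein domain $(F,\lambda)$ carries a complex structure $J$ and a
$J$-convex defining function $\rho$ such that $\lambda$ is joined to $\dJ\rho$ by
a smooth path of Liouville forms on $F$.
\end{theorem}

This deformation changes the symplectic form. In order to undo the change, we
need to control the $1$-form induced on the boundary.

\begin{lemma}[Prescribing the Normal Derivative] \label{l:normal}
Let $\rho$ be a $J$-convex defining function of $F$ and $w$ a positive function
on $\del F$. Then $F$ has a $J$-convex defining function $\phi$ such that
$d\phi = w\,d\rho$ at every point of $\del F$.
\end{lemma}

\begin{proof}
Write $w = \eps + v|_{\del F}$, where $\eps$ is a positive constant and $v$ a
positive function on $F$. For $A>0$, set
$$ \phi := \eps\rho + vE, \qquad E := (e^{A\rho}-1)/A . $$
This is a defining function with the required differential along $\del F$. With
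$\theta := Av\,d\rho + dv$, we compute
$$ d\dJ(vE) = e^{A\rho} \Bigl( v\,d\dJ\rho
   + \frac{\theta \wedge (-\theta \circ J) - dv \wedge \dJ v}{Av} \Bigr)
   + E\,d\dJ v . $$
The forms $v\,d\dJ\rho$ and $\theta \wedge (-\theta \circ J)$ are nonnegative on
all pairs $(\xi,J\xi)$. The two other terms are uniformly $O(1/A)$, because
$e^{A\rho} \le 1$ and $|E| \le 1/A$. For $A$ large they are dominated by
$\eps\,d\dJ\rho$, so $\phi$ is $J$-convex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:stein}]
Let $W$ and $(F,\lambda)$ be given by Theorem \ref{t:wein}, and let $\alpha$ be
the contact form induced by $\lambda$ on $K := \del F$. Take $J$, $\rho$ and a
path $\lambda_t$ as in Theorem \ref{t:ce}. By Gray's theorem, after pulling these
data back by an isotopy of $F$, we may assume that each $\lambda_t$ induces a
positive multiple of $\alpha$ on $K$. Lemma \ref{l:normal} then gives a
$J$-convex defining function $\phi$ such that $\dJ\phi$ induces exactly $\alpha$.
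The segment from $\rho$ to $\phi$ consists of $J$-convex defining functions, so
we can append its image under $\dJ$ to our path. After reparametrizing, we have a
smooth path of Liouville forms $\lambda_t$, $t \in [0,1]$, with
$$ \lambda_0 = \lambda, \qquad \lambda_1 = \dJ\phi, \qquad
   \lambda_t|_{TK} = e^{f_t}\alpha, \qquad f_0 = f_1 = 0 . $$

Next we extend the functions $f_t$ to $F$. The backward flow of the Liouville
field $X_t$ of $\lambda_t$ embeds $K \times \R_{\le0}$ as an open subset of $F$,
smoothly in $t$. Choose a compactly supported function $\sigma$ on $\R_{\le0}$
with $\sigma(0) = 1$ and $|\sigma'| \max_{t,x} |f_t(x)| < 1$. Extend $f_t$ by
$\sigma(\tau) f_t(x)$ at the point $(x,\tau)$ of this open set, and by $0$
elsewhere. Then $X_t \cdot f_t < 1$, and the forms $\mu_t := e^{-f_t}\lambda_t$
satisfy
$$ (d\mu_t)^n = e^{-nf_t}\,(1 - X_t \cdot f_t)\,(d\lambda_t)^n . $$
So they have symplectic differentials. They still join $\lambda$ to $\dJ\phi$,
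and they all induce $\alpha$ on $K$.

Define $Z_t$ by $Z_t \hook d\mu_t = -\del_t\mu_t$. Along $K$, this vector field
is $d\mu_t$-orthogonal to the hyperplane $TK$, hence tangent to $K$. It therefore
generates an isotopy $h_t$ of $F$, and $h_t^*d\mu_t = d\lambda$. Replacing $J$
and $\phi$ by their pullbacks under $h_1$, we obtain $d\lambda = d\dJ\phi$.

Finally, identify $F-K$ with $V-W$ by $q$. Then $\omega = d\dJ\phi$ and, being a
defining function of $F$, the function $\phi$ is exhausting and has no critical
points near $W$. The function $-\log(-\phi) \colon V-W \to \R$ is $J$-convex,
proper and bounded below, and its critical set is compact. Thus $(V-W,J)$ is
Stein, by Grauert's theorem, and of finite type.
\end{proof}

\begin{remark}[Range of the Potential] \label{r:exh}
Like the potential constructed in \cite[Corollary 19]{Gi2}, our $\phi$ is a
proper map $V-W \to [\min\phi,0)$. Neither proof produces a potential of $\omega$
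tending to $+\infty$ along $W$, as in the projective case. For these complex
structures there is none: its difference with $\phi$ would be a nonconstant
pluriharmonic function attaining a minimum.
\end{remark}

\end{document}
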